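\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{The Exact Range of Lebesgue Exponents for the Energy Equality\\ in the Forced Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
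Galdi proved that a distributional solution of the Navier--Stokes equations in $L^4(0,T;L^4(\R^3))$ with finite initial energy is a Leray--Hopf solution and obeys the energy equality. Allowing the usual body forces, in $L^2(0,T;H^{-1})$, we show that $L^4(0,T;L^4)$ can be replaced by $L^p(0,T;L^q)$, $1<q<\infty$, if and only if $1/p+1/q\le1/2$ and $1/p+3/q\le1$ (continuity in time is assumed when $q=3$, $p=\infty$). Outside this range the energy equality fails even for Leray--Hopf solutions with smooth initial data and arbitrarily small force. So the Leray--Hopf hypothesis is redundant in every such criterion, and the exponent $4$ of J.-L. Lions is optimal.
\end{abstract}

\section{Introduction}
We study the energy balance for the problem
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v=\Delta v-\nabla\mathsf p+f,\quad \Div v=0\quad\text{in }\R^3\times(0,T),\qquad v(\cdot,0)=v_0,
\end{equation}
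where $T<\infty$ and\footnote{$L^2_\sigma$ denotes the solenoidal fields in $L^2(\R^3)$, $\PP$ the Helmholtz projector, and $\|\cdot\|_q$ the norm of $L^q(\R^3)$. We write $(\cdot,\cdot)$ for the $L^2$ product and for the duality it induces. Our convention is $\Div(X\otimes Y)=Y\cdot\nabla X+X\Div Y$.}
\begin{equation}\label{data}
v_0\in L^2_\sigma,\qquad f\in L^2(0,T;H^{-1}(\R^3)).
\end{equation}
A \emph{distributional solution} is a solenoidal field $v\in L^2_{\rm loc}(\R^3\times[0,T))$ such that
\begin{equation}\label{weak}
\int_0^T(v,\partial_t\varphi+\Delta\varphi+v\cdot\nabla\varphi)\,dt=-(v_0,\varphi(0))-\int_0^T(f,\varphi)\,dt
\end{equation}
for all solenoidal $\varphi\in C_0^\infty(\R^3\times[0,T))$. It is a \emph{Leray--Hopf solution} if it lies in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, is weakly continuous in $L^2$, and satisfies
\begin{equation}\label{EI}
\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2\le\|v_0\|_2^2+2\int_0^t(f,v),\qquad 0\le t\le T.
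\end{equation}
The \emph{energy equality} is \eqref{EI} with equality for all $t$. We put $L^{p,q}=L^p(0,T;L^q(\R^3))$.

Lions \cite{Li} obtained the energy equality for Leray--Hopf solutions in $L^{4,4}$. His criterion extends to $L^{p,q}$ when
\begin{equation}\label{range}
\frac1p+\frac1q\le\frac12\qquad\text{and}\qquad\frac1p+\frac3q\le1;
\end{equation}
see Shinbrot \cite{Sh} for $q\ge4$, and \cite{BY} for $3\le q<4$. Galdi \cite{G1}, who takes $f=0$ for simplicity, discovered that in $L^{4,4}$ the Leray--Hopf property is a consequence and need not be assumed. He then proved the same for the scale-invariant classes \cite{G2}, and Berselli and Chiodaroli \cite{BC} did so for the part $q\ge4$ of \eqref{range}.

Less is known about necessity. On the torus and without force, convex integration gives solutions that violate \eqref{EI} in $C([0,T];L^q)$ with $q$ slightly above $2$ \cite{BV,NW}, and in $L^p(0,T;L^\infty)$ with $p<2$ \cite{CL2}. These constructions give no bound in $L^2(0,T;H^1)$. Anomalous energy balance for forces rougher than \eqref{data} is studied in \cite{CL1}, and singular Leray--Hopf solutions with force are built in \cite{GG}. We know of no published result showing that \eqref{range} is optimal for \eqref{NS}--\eqref{data}.

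Our aim is to give Galdi's theorem its exact range, and to show that this range does not grow when the Leray--Hopf hypothesis is put back.

\begin{theorem}\label{T1}
Let $1\le p\le\infty$ and $1<q<\infty$. Let $X=L^{p,q}$, except that $X=C([0,T];L^3)$ if $(p,q)=(\infty,3)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] For all data \eqref{data}, every distributional solution in $X$ is a Leray--Hopf solution and satisfies the energy equality.
\item[\rm(b)] For all data \eqref{data}, every Leray--Hopf solution in $X$ satisfies the energy equality.
\item[\rm(c)] The exponents satisfy \eqref{range}.
\end{itemize}
\end{theorem}

The main part is the necessity of \eqref{range}. One solution takes care of each of the two inequalities.

\begin{theorem}\label{T2}
Let $T,\eta>0$. There are Leray--Hopf solutions $v^{\rm I}$ and $v^{\rm II}$, each with its own force, which violate the energy equality and satisfy, for $1\le p\le\infty$ and $1<q<\infty$,
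\[
v^{\rm I}\in L^{p,q}\ \text{ whenever }\ \frac1p+\frac1q>\frac12,\qquad
v^{\rm II}\in L^{p,q}\ \text{ whenever }\ \frac1p+\frac3q>1 .
\]
For both, $v_0\in C_0^\infty$, $\|v_0\|_2\ge1$, $v(T)=0$ and $\|f\|_{L^2(0,T;H^{-1})}+\|v\|_{L^2(0,T;H^1)}\le\eta$.
\end{theorem}

Sufficiency is proved in Section 2 by a short linear argument. The examples, given in Section 3, consist of slender jets. Each jet passes its energy to four smaller ones, and these split either all together or one after another. The splitting is driven by short waves whose stress is orthogonal to the local shear. Such waves do no work, and can therefore be sustained by a very small force.

\section{Proof of Theorem 1.1}
Let $\cY=C([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$, with norm $\|w\|_{L^{\infty,2}}+\|\nabla w\|_{L^{2,2}}$, and put
\[
\cB H(t)=\int_0^te^{(t-t')\Delta}\PP\Div H(t')\,dt' .
\]
We first isolate the linear step. Improving the regularity of a solution through a linear problem with small critical drift is an idea of Lions and Masmoudi \cite{LM}; see also \cite{G1,BC}.

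\begin{lemma}\label{L1}
Let $2<p<\infty$ and $3\le q<\infty$. There is $\delta>0$, independent of $T$, with the following property. If $b=b_1+b_2$ with $\|b_1\|_{L^{2,\infty}}+\|b_2\|_{L^{\infty,3}}\le\delta$, if $w\in L^{p,q}$, and if $w+\cB(w\otimes b)\in\cY$, then $w\in\cY$ and $w\otimes b\in L^{2,2}$.
\end{lemma}

\begin{proof}
Let $Kw=\cB(w\otimes b)$. By the energy estimate for the heat equation and Sobolev's inequality,
\[
\|Kw\|_{\cY}\le C\|w\otimes b\|_{L^{2,2}}\le C\delta\|w\|_{\cY}.
\]
Next, $\|e^{t\Delta}\PP\Div H\|_q\le Ct^{-1/2}\|H\|_q$. By the Hardy--Littlewood--Sobolev inequality, $\cB$ therefore maps $L^{p_1,q}$ to $L^{p,q}$, where $1/p_1=1/p+1/2$. By maximal regularity for the heat equation, $\nabla\cB$ is bounded on $L^{p,q_1}$, where $1/q_1=1/q+1/3$. So $\cB$ maps $L^{p,q_1}$ to $L^{p,q}$. Hence $\|Kw\|_{L^{p,q}}\le C\delta\|w\|_{L^{p,q}}$.

For small $\delta$, the norm of $K$ is at most $1/2$ on $\cY$, on $L^{p,q}$, and thus on their sum. So $1+K$ is onto on $\cY$ and one-to-one on $\cY+L^{p,q}$, and the lemma follows.
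\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{T2}. Assume (c), and let $v\in X$ be a distributional solution. Lowering $p$, we have $v\in L^{p,q}$ with $p$ as in the list below. We choose a set $\mathcal E\subset\R^3\times(0,T)$ such that $v1_{\mathcal E^c}\in L^{4,4}$ and $b:=v1_{\mathcal E}=b_1+b_2$, with $b_1\in L^{2,\infty}$ and $\|b_2\|_{L^{\infty,3}}\le\delta/2$.
\begin{itemize}
\item If $q\ge4$, then $p=2q/(q-2)$ and $\mathcal E=\{|v|\le\|v(t)\|_q^{p/2}\}$. Here $b\in L^{2,\infty}$ and $\|v1_{\mathcal E^c}\|_4^4\le\|v\|_q^{q+(4-q)p/2}=\|v\|_q^p$.
\item If $3<q<4$, then $p=q/(q-3)$ and $\mathcal E=\{|v|>\lambda\|v(t)\|_q^{p}\}$ with $\lambda$ large. Here $\|b\|_3^3\le\lambda^{3-q}$ and $\|v1_{\mathcal E^c}\|_4^4\le\lambda^{4-q}\|v\|_q^p$.
\item If $q=3$, then $p=4$, $\mathcal E=\R^3\times(0,T)$ and $b_2=v1_{\{|v|>\lambda\}}$. This is small for large $\lambda$, since $v([0,T])$ is compact in $L^3$.
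\end{itemize}

Let $v_L\in\cY$ solve the Stokes problem with data $v_0,f$. The field $w=v-v_L+\cB(v\otimes v)$ is solenoidal and lies in $L^1(0,T;L^q+L^2+L^{q/2})$. Taking curls as test functions in \eqref{weak}, we see that $\curl w$ is a tempered solution of the heat equation with zero data, so it vanishes. Thus $w(t)$ is harmonic, and $w=0$ (compare \cite{FJR}). Consequently
\[
v+\cB(v\otimes b)=v_L-\cB(v\otimes v\,1_{\mathcal E^c})\in\cY .
\]
Divide $[0,T]$ into finitely many intervals on which the $L^{2,\infty}$ norm of $b_1$ is at most $\delta/2$. Apply Lemma \ref{L1} on each in turn, restarting the integral equation from the $L^2$ value reached at the end of the previous interval. This gives $v\in\cY$ and $v\otimes v\in L^{2,2}$. Hence $\partial_tv\in L^2(0,T;H^{-1})$, and testing the equation with $v$ yields the energy equality.
\end{proof}

\section{Proof of Theorem 1.2}
We use cylindrical coordinates $(r,\theta,x_3)$ with frame $e_r,e_\theta,e_3$, and write $\av h=2\pi\int_0^\infty h\,r\,dr$. Given $L>0$, let $z=x_3/L$. For a smooth $w(r,z)$ with compact support in $\{r>0\}$ and $\av w=0$, put
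\[
\cU[w]=w\,e_3+L^{-1}u[w]\,e_r,\qquad u[w]=-\frac1r\int_0^r\partial_zw\;r'dr' .
\]
This field is compactly supported. It is the only smooth solenoidal axisymmetric field without swirl whose axial component is $w$.

Fix $W\in C_0^\infty(8,16)$, $0\le\chi\in C_0^\infty(1,2)$ and $0\le a_0\in C_0^\infty(\frac14,\frac34)$ with\footnote{The odd moments of $W$ vanish if, as a function of $r^2$, it is odd about some point. The same device produces the function $Z$ in the Appendix.}
\[
\av W=\av{W^3}=0,\qquad\av{W^2}=\av\chi=\int a_0^2\,dz=1 .
\]
Define
\[
W_\rho(r)=\frac1\rho W\Big(\frac r\rho\Big),\qquad\chi_R(r)=\frac1{R^2}\chi\Big(\frac rR\Big),\qquad
a_1(z)=\frac1{\sqrt{4\beta}}\sum_{i=0}^3a_0\Big(\frac{z-i/4}\beta\Big).
\]
The next lemma, proved in the Appendix, turns one jet into four. It leaves behind a weak flow far from the axis, which is then removed slowly.

\begin{lemma}\label{L2}
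There are positive integers $\alpha_1<\alpha_2<\alpha_3$ and a constant $C$ with the following property. Let $\ve>0$ be small, $R=\ve^{-\alpha_1}$, $L=\ve^{-\alpha_2}$, $\tau=\ve^{-\alpha_3}$, $\rho,\beta\in[\frac18,\frac14]$ and $S\in\{1,2,3,4\}$. There is a field $m(x,t)$, supported in $\{r<3R,\ 0<x_3<L\}$ and smooth up to the endpoints on each of $I_1=[0,S\tau)$ and $I_2=[S\tau,(S+R)\tau]$, such that:
\begin{itemize}
\item[\rm(i)] $m(0)=\cU[a_0W]$, $\ m(S\tau-)-m(S\tau)=\cU[a_1W_\rho]$ and $m((S+R)\tau)=0$. For $t\in I_2$, $m(t)$ is supported in $\{R<r<2R\}$.
\item[\rm(ii)] $\Div m=\chi_R(r)\,d(x_3,t)$ with $|d|\le\ve R^{1/10}/\tau$.
\item[\rm(iii)] For $t\in I_1$ and $2\le q\le\infty$, $\|m(t)\|_q\le CL^{1/q}$ and $\|\nabla m(t)\|_2\le CL^{1/2}$. For $t\in I_2$ the same bounds hold with an extra factor $R^{-1/2}$.
\item[\rm(iv)] On $I_1$ and on $I_2$, $\ \partial_tm+\Div(m\otimes m)+\nabla\mathsf p=F+\Div H$, where $\mathsf p,F,H$ are bounded, are supported in the same cylinder as $m$, and
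\[
\int_{I_1\cup I_2}\big(\|(1+r)F\|_2^2+\|H\|_2^2\big)\,dt\le C\ve^2L/\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{The cascade.} Let $k_0$ be large. For $k\ge0$ put $\ve_k=(k+k_0)^{-6}$, let $R_k,L_k,\tau_k$ be the corresponding numbers of Lemma \ref{L2}, and set
\[
\Lambda_k=\frac{\tau_k}{\ve_k},\quad\ell_k=\frac{4^{-k}}{\Lambda_k^2L_k},\quad A_k=\frac{\Lambda_k}{\ell_k},\quad h_k=\ve_k\ell_k^2,\quad
\rho_k=\frac{\ell_{k+1}}{\ell_k},\quad\beta_k=\frac{L_{k+1}\ell_{k+1}}{L_k\ell_k}.
\]
For large $k_0$ we have $\rho_k,\beta_k\in[\frac18,\frac14]$ and
\begin{equation}\label{rel}
A_k^2\ell_k^3L_k=4^{-k},\quad A_{k+1}=\frac{A_k}{\rho_k\sqrt{4\beta_k}},\quad 3R_{k+1}\ell_{k+1}\le R_k\ell_k,\quad h_{k+1}\le\frac{h_k}{16}.
\end{equation}
A \emph{cell} of generation $k$, with base point $y\in\R$, birth time $t_*$ and parameter $S$, is the field
\[
A_k\,m\Big(\frac{x-ye_3}{\ell_k},\frac{A_k(t-t_*)}{\ell_k}\Big),
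\]
extended by zero in time, where $m$ is given by Lemma \ref{L2} for $\ve_k,\rho_k,\beta_k,S$. It lives for a time $(S+R_k)h_k$. We call it \emph{active} during $[t_*,t_*+Sh_k)$. Its four children have generation $k+1$, birth time $t_*+Sh_k$ and base points $y+iL_k\ell_k/4$, $i=0,\dots,3$.

We start with one cell of generation $0$, with $y=t_*=0$ and $S=1$. For $v^{\rm I}$ every cell has $S=1$. For $v^{\rm II}$ the child with index $i$ has $S=i+1$. All cells have vanished by the time $4\sum h_k+\sup R_kh_k$, which is less than $T$ for large $k_0$.

By (i) and \eqref{rel}, what a cell loses when it ceases to be active is exactly the sum of the initial values of its children. Moreover, \emph{at every time distinct cells have disjoint supports}. Indeed, if neither descends from the other, they lie in disjoint slabs in $x_3$. Otherwise the ancestor, of generation $k$ say, is no longer active and lies in $\{r>R_k\ell_k\}$, while the descendant lies in $\{r<R_k\ell_k\}$.

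Let $m_k$ be the sum of the $4^k$ cells of generation $k$, and
\[
m^K=\sum_{k\le K}m_k,\qquad v^K=\PP m^K,\qquad v=\lim_{K\to\infty}v^K,\qquad v_0=m_0(0).
\]
By (iii), a cell has energy at most $C4^{-k}$ while active and $C4^{-k}/R_k$ afterwards. Among the cells active at a given time none descends from another, so their weights $4^{-k}$ add up to at most $1$. Therefore $v^K(t)$ converges in $L^2$ for every $t$, and $v\in L^{\infty,2}$. Also $v_0\in C_0^\infty$, $\|v_0\|_2\ge1$ and $v(T)=0$. With $\cV_k=\ve_k\ell_k^4\Lambda_k^{-2}$, (iii) further gives
\begin{equation}\label{mk}
\|m_k\|_{L^{q,q}}\le CA_k\cV_k^{1/q}\quad(q\ge2),\qquad\|m_k\|_{L^2(0,T;H^1)}\le C\sqrt{\ve_k}.
\end{equation}
So $v^K\to v$ in $L^2(0,T;H^1)$, and the norm of $v$ there is at most $C/k_0$.

\medskip\noindent\emph{Integrability.} Up to factors $(k+k_0)^C$, a cell of generation $k$ is bounded by $4^k$, occupies a volume $4^{-3k}$ and lives for a time $4^{-2k}$. For $v^{\rm I}$ all cells of a generation are born together, whence
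\begin{equation}\label{bI}
\|m_k\|_{L^{p,q}}\le(k+k_0)^C\,4^{k(1-2/q-2/p)}.
\end{equation}
For $v^{\rm II}$ the birth times in generation $k$ are the sums $\sum_{l<k}S_lh_l$, where the $S_l\in\{1,2,3,4\}$ are the parameters of the ancestors. By \eqref{rel}, cells with different parents are born at least $h_k$ apart. So at most $4(R_k+5)$ cells of generation $k$ are alive at once, and
\begin{equation}\label{bII}
\|m_k\|_{L^{p,q}}\le(k+k_0)^C\,4^{k(1-3/q-1/p)}.
\end{equation}
Since $\PP$ is bounded on $L^q$, the stated integrability follows.

\medskip\noindent\emph{The force.} Let $F_k,H_k$ be the sums over generation $k$ of the rescaled fields $A_k^2\ell_k^{-1}F$ and $A_k^2H$ from (iv). Since the supports are disjoint, except at finitely many times we have
\begin{gather}
\partial_tv^K-\Delta v^K+\PP\Div(v^K\otimes v^K)=f^K,\label{eqK}\\
f^K=-\Delta v^K+\sum_{k\le K}\PP(F_k+\Div H_k)+\PP\Div(v^K\otimes v^K-m^K\otimes m^K).\notag
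\end{gather}
We claim that $f^K$ converges in $L^2(0,T;H^{-1})$ to a limit $f$ of norm at most $C/k_0$. The first term has been treated. For the second, we apply in each plane $x_3={\rm const}$ the Hardy--Leray inequality
\[
\int_{r<1/e}\frac{|\varphi|^2}{r^2\log^2r}\,dx_1dx_2\le C\|\varphi\|^2_{H^1(\R^2)}.
\]
It gives $\|F_k\|_{H^{-1}}\le C\|(r\log r)F_k\|_2\le C|\log\ell_k|\,\|(\ell_k+r)F_k\|_2$. Hence, by (iv),
\[
\|F_k+\Div H_k\|^2_{L^2(0,T;H^{-1})}\le C(\log\ell_k)^2\,4^kA_k^3\ell_k^4\,\frac{\ve_k^2L_k}{\tau_k}=C\ve_k(\log\ell_k)^2\le C(k+k_0)^{-4}.
\]

For the third term let $G_k=m_k-\PP m_k=\nabla\Delta^{-1}\Div m_k$. By (ii), $\Div m_k=\chi_{R_k}(r/\ell_k)\,d_k(x_3,t)$. Here $|d_k|\le A_kR_k^{1/10}/(\ell_k\Lambda_k)$, and the support of $d_k$ has measure at most $CR_k\cV_k/\ell_k^2$. The kernel of $\nabla\Delta^{-1}$ is bounded by $|x|^{-2}$, whose integral in $x_3$ is $\pi/r$. Minkowski's inequality thus gives
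\[
\|G_k(x_1,x_2,\cdot,\cdot)\|_{L^q(dx_3dt)}\le\frac{C\ell_k^2}{R_k\ell_k+r}\,\|d_k\|_{L^q(dx_3dt)},
\]
and so, for $q\ge10/3$,
\begin{equation}\label{Gk}
\|G_k\|_{L^{q,q}}\le C\Lambda_k^{-1}A_k\cV_k^{1/q}R_k^{3/q-9/10}\le C\Lambda_k^{-1}A_k\cV_k^{1/q}.
\end{equation}
The tensor $v^K\otimes v^K-m^K\otimes m^K$ is a sum of products of two factors, of generations $k\le l$, at least one of which is a $G$. Estimate the factor of generation $k$ in $L^{5,5}$ and the other in $L^{10/3,10/3}$. Note that $\Lambda_k^{-1}A_k^2\cV_k^{1/2}=\sqrt{\ve_k}$ and $A_l\cV_l^{3/10}=(4^lL_l)^{-1/5}\ve_l^{3/10}$. By \eqref{mk} and \eqref{Gk}, the $L^{2,2}$ norm of such a product is at most
\[
C\Lambda_k^{-1}A_k\cV_k^{1/5}A_l\cV_l^{3/10}\le C\sqrt{\ve_k}\;4^{-(l-k)/5}.
\]
This is summable over $k\le l$, and the claim follows.

\medskip\noindent\emph{The energy balance.} The field $v^K$ jumps only at the birth times $t_*$ of generation $K+1$. There $v^K(t_*-)=v^K(t_*)+b_{t_*}$, where $b_{t_*}$ is the sum of the initial values of the cells of that generation born at $t_*$. Both $\sum_{t_*}\|b_{t_*}\|_1$ and $\sup_t\|m_K(t)\|_1$ are at most $(K+k_0)^C4^{-K}$. Hence the jumps disappear from the weak form of \eqref{eqK} as $K\to\infty$, and $v$ is a distributional solution with force $f$. For solenoidal $\varphi\in C_0^\infty(\R^3)$, the functions $(v^K(t),\varphi)$ converge uniformly and their jumps tend to zero. So $v$ is weakly continuous.

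The field $b_{t_*}$ is solenoidal, and its support misses that of $m^K(t_*)$. It is therefore orthogonal to $v^K(t_*)$, and
\[
\|v^K(t)\|_2^2+2\int_0^t\|\nabla v^K\|_2^2+\sum_{t_*\le t}\|b_{t_*}\|_2^2=\|v_0\|_2^2+2\int_0^t(f^K,v^K).
\]
Letting $K\to\infty$ we obtain \eqref{EI}. By \eqref{rel}, each of the $4^{K+1}$ cells is born with energy at least $4^{-K-1}$. So for $t=T$ the two sides of \eqref{EI} differ by at least $1$. It remains to take $k_0\ge C/\eta$.
\end{proof}

\begin{remark}
(a) The field $-v(T-t)$ solves \eqref{NS} with force $(f+2\Delta v)(T-t)$. So for every pair $(p,q)$ outside \eqref{range} there is a solution in $L^{p,q}\cap L^{\infty,2}\cap L^2(0,T;H^1)$ which starts from rest and reaches energy at least $1$ under an arbitrarily small force. It violates even the inequality \eqref{EI}.

(b) The examples miss $L^{4,4}$ only by a logarithm. By \eqref{bI} and \eqref{bII}, $\|v\|_{L^{q,q}}\le C(4-q)^{-C}$ for $3\le q<4$. Using $q=4-1/n$ on the set $\{2^n\le|v|<2^{n+1}\}$, we find that $|v|^4\log^{-\alpha}(2+|v|)$ is integrable for some $\alpha$.

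(c) The implication (c)$\Rightarrow$(a) of Theorem \ref{T1} includes the case $f=0$. The examples do need their small force, and we do not prove that \eqref{range} is necessary when $f=0$. Nor do we treat distributional solutions that are bounded, but not continuous, in $L^3$.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
We prove Lemma \ref{L2}. Producing a prescribed stress by fast oscillations is the basic device of convex integration \cite{DS}. The waves of Step 3 are the neutral case of the short-wave analysis of columnar vortices in \cite{LS,LH}. Step 2 is the second-order averaging familiar from control theory. Joining flows of equal energy with a small force goes back to Shnirelman \cite{Sn}, and cascades onto a Cantor set, as in Section 3, to Scheffer \cite{Sc}.

We use the slow variables $(r,z,s)=(r,x_3/L,t/\tau)$ and the parameters
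\[
\kappa=\ve^{n_1},\quad R=\kappa^{-n_2},\quad\gamma=R^{-n_3},\quad\zeta=\gamma^{n_4},\quad N=\zeta^{-n_5},\qquad\tau=N^{26},\quad L=\kappa\tau .
\]
The integers $n_1,\dots,n_5$ are fixed in this order, each sufficiently large. A function of the slow variables is \emph{$\lambda$-tame} if it and each of its derivatives are $O(\lambda^{-C})$. Such constants $C$ may depend on the order of the derivative. They do not depend on $\ve,\rho,\beta,S$, or on the $n_i$ that define parameters later than $\lambda$. Only finitely many derivatives are used. Vectors and tensors are described by their components in the frame $e_r,e_\theta,e_3$.

A field is \emph{negligible} if it equals $\nabla\mathsf p+\tau^{-1}(F+\Div H)$, with $\mathsf p,F,H$ bounded and supported in $\{r<3R,\ 0<z<1\}$, and
\[
\int\big((1+r)^2|F|^2+|H|^2\big)\,r\,dr\,d\theta\,dz\,ds\le C\ve^2 .
\]
Property (iv) says that $\partial_tm+\Div(m\otimes m)$ is negligible. In Steps 1--3, $0\le s\le S$.

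\medskip\noindent\textbf{Step 1: a stress that does no total work in any cross-section.}
Fix smooth functions $\nu(s),\vartheta(s),\psi(z)$ with values in $[0,1]$ as follows:
\begin{itemize}
\item $\nu=0$ for $s\le\frac13$, and $\nu=1$ for $s\ge\frac23$;
\item $\vartheta\in C_0^\infty(0,1)$, and $\vartheta=1$ on $[\frac14,\frac34]$;
\item $\psi\in C_0^\infty(\frac1{64},\frac{63}{64})$, and $\psi=1$ on $[\frac1{32},\frac{31}{32}]$, an interval containing the supports of $a_0$ and $a_1$.
\end{itemize}
Put
\[
E=(1-\nu)a_0^2+\nu a_1^2,\qquad a=(1-\vartheta)\sqrt E+\vartheta\psi\sqrt{E+\ve^2},\qquad b=-\frac1{E+\ve^2}\int_0^z\partial_sE\,dz'.
\]
Where $\vartheta\ne1$, $\sqrt E$ equals $a_0$ or $a_1$. So $a$ and $b$ are $\ve$-tame, and $0\le a\le C$. Since $\int a_0^2=\int a_1^2$, the support of $b$ lies in $[\frac1{32},\frac{31}{32}]\times[\frac13,\frac23]$, where $a^2=E+\ve^2$. It follows that
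\begin{equation}\label{cont}
\partial_s(a^2)+\partial_z(a^2b)=2aa_*,\qquad a_*=\vartheta'\big(\psi\sqrt{E+\ve^2}-\sqrt E\big)=O(\ve).
\end{equation}
Fix $Z\in C_0^\infty(\frac12,32)$ with $Z=\frac13$ on $[1,16]$ and $\av Z=\av{Z^3}=0$. With $\varrho(s)=1-\nu+\nu\rho$, define
\[
w_0=aW_\varrho+\kappa bZ,\qquad\cN=\partial_sw_0+\kappa^{-1}\big(u[w_0]\,\partial_rw_0+w_0\partial_zw_0\big).
\]
As $Z=\frac13$ on the support of $W_\varrho$, we have
\[
\av{w_0}=0,\qquad\av{w_0^2}=a^2+\kappa^2b^2\av{Z^2},\qquad\av{w_0^3}=\kappa a^2b .
\]
For every $h$, $\av{u[w_0]\partial_rh+w_0\partial_zh}=\partial_z\av{w_0h}$. Together with \eqref{cont} this gives
\[
\av\cN=\kappa^{-1}\partial_z\av{w_0^2}=a\,a_\sharp,\qquad\av{\cN w_0}=aa_*+\kappa^2\av{Z^2}\,b\,\partial_sb ,
\]
where $a_\sharp=2\kappa^{-1}\partial_za+2\kappa\av{Z^2}\,b\,\partial_zb/a$ is $\kappa$-tame. The net axial force $\av\cN$ is taken up by a flow $j$ far from the axis. Set
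\begin{gather*}
Q=-\int_0^s\av\cN\,ds',\qquad j=Q\chi_R,\\
F_0=\big(a_*-Qa_\sharp\av{\chi_R^2}\big)W_\varrho+\kappa\,\partial_sb\,Z,\qquad M=\cN+\partial_sj-F_0 .
\end{gather*}
Then $Q$ is $\kappa$-tame. The function $F_0$ is supported in $r<32$, and $F_0=O(\ve+\kappa^{-C}R^{-2}+\kappa\ve^{-C})=O(\ve)$. The formulas above give $\av M=0$ and $\av{M(w_0+j)}=0$. Consequently the $R^{-1}$-tame functions
\[
\sigma_0=-\frac1r\int_0^rM\,r'dr',\qquad J_0=\frac1r\int_0^r\sigma_0\,\partial_r(w_0+j)\,r'dr'
\]
vanish unless $\frac12\le r\le2R$ and $\frac1{64}\le z\le\frac{63}{64}$. For $J_0$ this follows by one integration by parts.

\medskip\noindent\textbf{Step 2: a stress that is orthogonal to the shear at each point.}
For fields with no $e_r$ component define
\[
\cG V=r\partial_r(V_\theta/r)\,e_\theta+\partial_rV_3\,e_3,\qquad
\cD\sigma=r^{-2}\partial_r(r^2\sigma_\theta)\,e_\theta+r^{-1}\partial_r(r\sigma_3)\,e_3 .
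\]
Then
\begin{equation}\label{adj}
\sigma\cdot\cG V+V\cdot\cD\sigma=r^{-1}\partial_r(r\,\sigma\cdot V).
\end{equation}
For $i=1,2,3$ let
\[
K_i=[2^{-i},2R+i]\times[2^{-5-i},1-2^{-5-i}]\times[(4-i)\gamma,S-(4-i)\gamma].
\]
For $i=1,2$ let $\psi_i$ be a standard product cut-off, equal to $1$ on $K_i$ and supported in the interior of $K_{i+1}$. Let $\iota(s)$ be a standard cut-off, equal to $1$ on $[4\gamma,S-4\gamma]$ and supported in $[3\gamma,S-3\gamma]$. We add a weak swirl to the flow, and set
\[
\bar V=\gamma^2r^2\psi_2\,e_\theta+(w_0+j)e_3,\qquad\bar g=\cG\bar V,\qquad\bar\sigma=\iota\sigma_0e_3,\qquad J=\iota J_0 .
\]
Thus $\bar\sigma$ and $J$ are supported in $K_1$, and
\[
\cD\bar\sigma=-\iota Me_3,\qquad\bar\sigma\cdot\bar g=r^{-1}\partial_r(rJ).
\]
On $K_2$ we have $\bar g_\theta=\gamma^2r\ge\gamma^2/4$, so $\bar n=e_r\times\bar g/|\bar g|$ is $\gamma$-tame there.

With an auxiliary $2\pi$-periodic variable $y$, put
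\[
\phi=-2\int_0^rJ\,dr',\qquad Y_1=\psi_1\bar n\cos(\phi-y),\qquad V_1=-\cD Y_1 .
\]
The $y$-mean of $\partial_yY_1\cdot V_1$ is $\frac12\psi_1^2\partial_r\phi=-J$. That of $V_1\cdot\cD\partial_yY_1=-V_1\cdot\partial_yV_1$ is zero. By \eqref{adj}, the function
\[
h=\bar\sigma\cdot\bar g+\partial_yY_1\cdot\cG V_1
\]
therefore has zero $y$-mean, and $Y_2=-\bar g|\bar g|^{-2}\int_0^yh\,dy'$ is periodic in $y$. Both $Y_1$ and $Y_2$ are $\gamma$-tame and supported inside $K_2$. Define
\[
Y=(\zeta Y_1+\zeta^2Y_2)\big|_{y=s/\zeta^2},\qquad V=\bar V-\cD Y,\qquad\sigma=\bar\sigma+\partial_sY,\qquad g=\cG V,\qquad\Omega=V_\theta/r .
\]
Then
\[
\sigma=\zeta^{-1}\partial_yY_1+\bar\sigma+\partial_yY_2+O(\zeta\gamma^{-C}),\qquad g=\bar g+\zeta\,\cG V_1+O(\zeta^2\gamma^{-C}).
\]
Since $\partial_yY_1\cdot\bar g=0$ and $\partial_yY_2\cdot\bar g=-h$, we get $\sigma\cdot g=O(\zeta\gamma^{-C})$. On $K_2$ we have $\Omega,g_\theta\ge\gamma^2/8$. There we introduce the $\zeta$-tame quantities
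\[
\hat g=\frac g{|g|},\qquad n=e_r\times\hat g,\qquad c=\sigma\cdot n,\qquad\mu=\Big(1+\frac{|g|^2}{2\Omega g_\theta}\Big)^{1/2},
\]
and we extend $c$ by zero. Then
\begin{equation}\label{cn}
\sigma-cn=O(\zeta\gamma^{-C}).
\end{equation}

The mean flow is $U=V+L^{-1}u\,e_r$, where $u=u[V_3-j]$; note that $\av{V_3-j}=0$. It satisfies $\Div U=L^{-1}\partial_zj$. With $\mathsf p=-\int_r^\infty\Omega^2r'dr'$, the components of $\tau[\partial_tU+\Div(U\otimes U)+\nabla\mathsf p]$ are
\begin{align*}
e_r:&\quad O(\zeta^{-C}/L),\\
e_\theta:&\quad\partial_sV_\theta+\kappa^{-1}\big(u\,r^{-1}\partial_r(rV_\theta)+V_3\partial_zV_\theta+V_\theta\partial_zj\big),\\
e_3:&\quad\partial_sV_3+\kappa^{-1}\big(u\,\partial_rV_3+V_3\partial_zV_3+V_3\partial_zj+\partial_z\mathsf p\big).
\end{align*}
By construction $\partial_sV+\cD\sigma=\partial_s\bar V+\cD\bar\sigma$. The difference $V-\bar V$ and its derivatives in $r,z$ are $O(\zeta\gamma^{-C})$. The swirl $\bar V_\theta$ and all its first derivatives are $O(\gamma R^2)$. Finally, $w_0$ and $u[w_0]$ vanish on the support of $j$. Therefore
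\[
\tau[\partial_tU+\Div(U\otimes U)+\nabla\mathsf p]+\cD\sigma=\big(F_0+(1-\iota)M+2\kappa^{-1}j\,\partial_zj\big)e_3+O(\gamma R^C).
\]
The weighted $L^2$ norms of the four terms on the right are $O(\ve)$, $O(\gamma^{1/2}R^C)$, $O(\kappa^{-C}R^{-2})$ and $O(\gamma R^C)$. All of these are $O(\ve)$.

We now replace $\cD\sigma$ by the divergence of the tensor
\[
\Sigma=c\,(e_r\otimes n+n\otimes e_r)+\Sigma',\qquad\Sigma'=|c|\,(e_r\otimes e_r+n\otimes n+2\mu^2\hat g\otimes\hat g),
\]
whose components have Lipschitz norm $O(\zeta^{-C})$ in the slow variables. We have
\[
\Div(e_r\otimes\sigma+\sigma\otimes e_r)=\cD\sigma+L^{-1}\partial_z\sigma_3\,e_r .
\]
Since $\Sigma'$ has no $r\theta$ or $r3$ entries, we also have
\[
\Div\Sigma'=\nabla\Big(\Sigma'_{rr}-\int_r^\infty(\Sigma'_{rr}-\Sigma'_{\theta\theta})\frac{dr'}{r'}\Big)+O(\zeta^{-C}/L).
\]
In view of \eqref{cn} we conclude that
\begin{equation}\label{mean}
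\partial_tU+\Div(U\otimes U)+\tau^{-1}\Div\Sigma\quad\text{is negligible.}
\end{equation}

\medskip\noindent\textbf{Step 3: the waves.}
Take a grid of boxes with sides $N^{-8},N^{-16},N^{-16}$ in $(r,z,s)$, and keep the boxes contained in $K_2$. For each of them choose a cut-off $0\le\varphi\le1$, supported in its interior and equal to $1$ outside a fraction $CN^{-2}$ of it, with
\[
|\partial_r^{i_1}\partial_z^{i_2}\partial_s^{i_3}\varphi|\le CN^{10i_1+18(i_2+i_3)}.
\]
We write $\cO(\lambda)$ for a quantity on the box whose components do not depend on $\theta$ and obey these same bounds multiplied by $\zeta^{-C}\lambda$.

Fix a box. A superscript $0$ means that the components are frozen at its centre. Let $\varsigma=\pm1$ be the sign of $c^0$, and put
\[
\xi=e_r-\varsigma n^0,\qquad\mathsf e=\frac{e_r+\varsigma n^0}{\sqrt2},\qquad B=\mathsf e-i\mu^0\hat g^0,\qquad\omega=\sqrt2\,\mu^0\Omega^0\hat g^0_\theta .
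\]
The vectors $\xi,\mathsf e,\hat g^0$ are mutually orthogonal, $|\xi|^2=2$, and $2|c^0|\operatorname{Re}(B\otimes\bar B)=\Sigma^0$. Moreover
\begin{equation}\label{disp}
-i\omega B+B_r\,g^0+2\Omega^0e_3\times B=\varpi\xi\qquad\text{for some }\varpi\in\mathbb C,\quad\varpi=O(\zeta^{-C}).
\end{equation}
Indeed, $e_3\times\hat g=-\hat g_\theta e_r$. Dropping superscripts, the component of the left side along $\mathsf e$ is thus $i(\sqrt2\mu\Omega\hat g_\theta-\omega)=0$. The component along $\hat g$ is $(|g|+2\Omega\hat g_\theta)/\sqrt2-\omega\mu=0$.

Let $l$ be the integer part of $N^{12}r^0\xi_\theta$, and
\[
\Phi=N^{12}r+l(\theta-\Omega^0t)+N^{12}\xi_3(x_3-V_3^0t)-\omega t .
\]
Then $\nabla\Phi=N^{12}\xi+\cO(N^4)$, and
\[
(\partial_t+U\cdot\nabla)\Phi=-\omega+l(\Omega-\Omega^0)+N^{12}\xi_3(V_3-V_3^0)+N^{12}L^{-1}u=-\omega+\cO(N^{-4}).
\]
The last equality is Taylor's formula: the only term that could be larger is $N^{12}(\xi\cdot g^0)(r-r^0)$, and it vanishes. With $\alpha=2|c^0|^{1/2}N^{-13}$, define the solenoidal field
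\[
X=\curl\Big(\tfrac i2\,\alpha N^{-12}\varphi\,(\xi\times B)\,e^{i\Phi}\Big)=\alpha\tilde B\,e^{i\Phi},\qquad\tilde B=\varphi B+\cO(N^{-2}).
\]
A computation in cylindrical coordinates gives
\begin{multline*}
\partial_tX+\Div(X\otimes U+U\otimes X)=\alpha\Big[i\tilde B\,(\partial_t+U\cdot\nabla)\Phi+\tilde B_r\,g+2\Omega e_3\times\tilde B\\
+\tau^{-1}\partial_s\tilde B+L^{-1}(u\,\partial_r+V_3\partial_z)\tilde B+\cO(L^{-1})\Big]e^{i\Phi}.
\end{multline*}
By \eqref{disp} the bracket equals $\varpi\varphi\xi+\cO(N^{-2})$. Hence
\begin{equation}\label{lin}
\partial_tX+\Div(X\otimes U+U\otimes X)=\nabla\big(-i\alpha\varpi N^{-12}\varphi e^{i\Phi}\big)+\cO(N^{-15})e^{i\Phi}.
\end{equation}
For the quadratic term we have
\begin{equation}\label{quad}
\operatorname{Re}X\otimes\operatorname{Re}X=\tau^{-1}\varphi^2\Sigma^0+\tfrac12\operatorname{Re}\big(\alpha^2\varphi^2B\otimes B\,e^{2i\Phi}\big)+O(\zeta^{-C}N^{-28}).
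\end{equation}
Since $B\cdot\xi=0$, the divergence of $\alpha^2\varphi^2B\otimes B\,e^{2i\Phi}$ is $\cO(N^{-16})e^{2i\Phi}$.

To estimate these oscillating errors, let $D=\cO(N^{-15})$ be supported in the box, and let $k\in\{1,2\}$. Then
\[
De^{ik\Phi}=\Div\Big(\frac{De^{ik\Phi}\otimes e_r}{ikN^{12}}\Big)-\frac{\partial_r(rD)}{ikN^{12}r}\,e^{ik\Phi}.
\]
The last amplitude is smaller than $D$ by a factor $N^{-2}$ in the sense of $\cO$. After six applications of this identity we obtain $De^{ik\Phi}=\tau^{-1}(F+\Div H)$, with $F,H$ supported in the box and of size $O(\zeta^{-C}N^{-1})$.

Now set $m=U+\sum\operatorname{Re}X$, where the sum runs over the boxes. Different waves have disjoint supports. The difference $\sum\varphi^2\Sigma^0-\Sigma$ is $O(\zeta^{-C})$ everywhere, and it is $O(\zeta^{-C}N^{-8})$ outside a set of measure $O(R^CN^{-2})$. Its $L^2$ norm in the slow variables is thus $O(\zeta^{-C}N^{-1})$. By \eqref{mean}, \eqref{lin} and \eqref{quad}, $\partial_tm+\Div(m\otimes m)$ is negligible on $I_1$.

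\medskip\noindent\textbf{Step 4: conclusion.}
The swirl, the field $Y$ and the waves vanish near $s=0$ and near $s=S$. Hence
\[
m(0)=\cU[a_0W],\qquad m(S\tau-)=\cU[a_1W_\rho]+Q(z,S)\chi_Re_3 .
\]
For $S\le s\le S+R$ put $Q(z,s)=\big(1-(s-S)/R\big)Q(z,S)$ and $m=Q\chi_Re_3$. This gives (i). On $I_2$,
\[
\tau[\partial_tm+\Div(m\otimes m)]=\big(\chi_R\,\partial_sQ+2\kappa^{-1}\chi_R^2\,Q\,\partial_zQ\big)e_3=O(\kappa^{-C}R^{-3}).
\]
The square of the weighted norm of this field is $O(\kappa^{-C}R^{-6}\cdot R^4\cdot R)=O(\ve^2)$, which completes (iv).

On both intervals $\Div m=(\kappa\tau)^{-1}\chi_R\,\partial_zQ$, so (ii) holds if $n_2$ is large. Finally, the field $Q\chi_Re_3$ and its gradient are $O(\kappa^{-C}R^{-2})$ and vanish for $r>2R$, which gives (iii) on $I_2$. On $I_1$, the field $w_0e_3$ and its gradient are $O(1)$ and vanish for $r>32$. The remainder $m-(w_0+j)e_3$ and its gradient vanish for $r\ge3R$ and are
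\[
O(\gamma R^C+\zeta\gamma^{-C}+\zeta^{-C}N^{-1})=O(R^{-2}).
\]
This gives (iii) on $I_1$, and proves the lemma.\hfill$\square$

\end{document}
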